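\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\del}{\backslash}

\title[Excluded minors for $\ZZ_3$-gainability]
{A short proof of the excluded-minor theorem for $\ZZ_3$-gainable biased graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brettell, Campbell, Funk, and Mayhew that $(4K_2,\emptyset)$, $\pm K_3$, and $-K_4$ are precisely the excluded minors for $\ZZ_3$-gainable biased graphs.
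A lemma for gluing gainings shows that an excluded minor has two vertices or has underlying graph $2K_3$ or $K_4$.
The only outside tools are Menger's Theorem and elementary facts about blocks and ears.
\end{abstract}

\maketitle

\section{Introduction}

Excluded-minor theorems show that the failure of a global property, such as planarity of a graph or representability of a matroid over a given field, can always be traced to a small obstruction.
This paper concerns a theorem of that kind for \emph{biased graphs}.

A \emph{theta} is a graph made of three internally disjoint paths with the same two distinct ends.
Following Zaslavsky~\cite{Zas89}, a biased graph $(G,\cB)$ consists of a graph $G$ and a set $\cB$ of its cycles, called \emph{balanced}, with the \emph{theta property}: whenever two cycles of a theta in $G$ are balanced, so is the third.
If we label the directed edges of $G$ by elements of a group $\Gamma$, then the cycles around which the labels compose to the identity form such a set.
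The biased graphs obtained in this way are \emph{$\Gamma$-gainable}, and they form a minor-closed class.

Write $\ZZ_n$ for the cyclic group of order $n$, and $nG$ for the result of replacing every edge of a loopless graph $G$ by $n$ parallel edges.
The first excluded-minor theorem in this setting is due to Zaslavsky.

\begin{theorem}[{\cite[Theorem~6]{Zas81}}]
A biased graph is $\ZZ_2$-gainable if and only if it has no $(3K_2,\emptyset)$-minor.
\end{theorem}

Two further biased graphs are needed for $\ZZ_3$.
In $-K_4$, the underlying graph is $K_4$ and the balanced cycles are the three $4$-cycles.
In $\pm K_3$, the underlying graph is $2K_3$, each parallel pair has one positive and one negative edge, and the balanced cycles are the four triangles with an even number of negative edges.
Brettell, Campbell, Funk, and Mayhew recently proved the following.

\begin{theorem}[{\cite[Theorem~1.2]{BCFM}}]\label{thm:main}
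A biased graph is an excluded minor for $\ZZ_3$-gainability if and only if it is isomorphic to $(4K_2,\emptyset)$, $\pm K_3$, or $-K_4$.
\end{theorem}

Their proof establishes the uniqueness of gainings by means of special edge orderings, and separately treats the case where two edges meet all unbalanced cycles.
It then builds a gainable ``twin'' of the excluded minor and analyses, through a sequence of deletions and contractions, the cycles on which the two differ.

We give a shorter, self-contained proof.
We obtain uniqueness by adding one ear at a time, and deduce a gluing lemma (Lemma~\ref{lem:glue}) that we apply in two ways.
The first application shrinks one side of a small separation to an edge or a cycle.
The second forces certain edges to lie in a common cycle, and we use it on edges for which this is plainly impossible.
Only two-vertex graphs, $2K_3$, and $K_4$ survive.

Several ingredients come from earlier work.
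The uniqueness statement, Lemma~\ref{lem:unique}, is essentially that of \cite[Section~3]{BCFM}, and is an analogue of the unique representability of ternary matroids~\cite{BL}.
The device of merging gainings of two single-edge deletions is also taken from~\cite{BCFM}, where it is adapted from Gerards~\cite{Ger89} and Geelen, Gerards, and Kapoor~\cite{GGK}.
The routine facts in Section~\ref{sec:exminors} and the finite checks in Section~\ref{sec:small} have close counterparts in~\cite{BCFM}.
Our contribution is the proof of uniqueness and the reduction to the small cases.

\subsection{Biased graphs and matroids}

Gainings over the additive group of a field are closely tied to representations of Zaslavsky's complete lift matroid; see \cite{Zas03,FPS}.
The complete lifts of the biased graphs in Theorem~\ref{thm:main} are $U_{2,5}$, $F_7$, and $F_7^*$, three of the four excluded minors for ternary matroids \cite{Bix,Sey}.
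An argument along these lines would, however, rest on the characterisation of ternary matroids.
We use neither that theorem nor any other result about matroids.

\section{Preliminaries}

\subsection{Graphs.}

Graphs are finite, and loops and parallel edges are allowed.
A \emph{digon} is a cycle with two edges.
A \emph{chord} of a cycle $C$ is a non-loop edge outside $C$ with both ends on $C$; it may be parallel to an edge of $C$.
An \emph{ear} of a subgraph $H$ is a path that has two distinct ends in $H$, and no other vertex or edge in $H$.

A \emph{separation} $(X,Y)$ of $G$ expresses $G$ as the union of two edge-disjoint subgraphs, each with at least one edge.
Its \emph{boundary} is $V(X)\cap V(Y)$, and it is a \emph{$k$-separation} if the boundary has size $k$.
A connected graph without $1$-separations is \emph{biconnected}, and the maximal biconnected subgraphs of a graph are its \emph{blocks}.
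Thus single edges and digons are biconnected, and a biconnected graph with more than one edge is loopless.

We use the following standard facts about a loopless biconnected graph $G$ (see \cite[Chapter~3]{Die}).
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G:ear}
Every proper biconnected subgraph $H$ with at least two vertices has an ear $Q$, and $H\cup Q$ is biconnected.
\item\label{G:menger}
Any two distinct vertices can be joined to any cycle by two disjoint, possibly trivial, paths.
This is a case of Menger's Theorem.
\item\label{G:ring}
If $(X,Y)$ is a $2$-separation, then the blocks of $X$ form a chain between the two boundary vertices, as do the blocks of $Y$.
Together these blocks form a ring, in which each block meets the union of the others in exactly two vertices.
\end{enumerate}

\subsection{Gainings.}

Let $\Gamma$ be an abelian group, written additively, and fix a direction for each edge of $G$.
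A \emph{gain function} is a map $\gamma\colon E(G)\to\Gamma$.
The \emph{gain} $\gamma(W)$ of a directed path or cycle $W$ is the sum of the values on its forward edges minus the sum of the values on its backward edges.
We call $\gamma$ a \emph{gaining} of $\Omega=(G,\cB)$ if the cycles of gain zero are exactly the balanced cycles.
So $\Omega$ is $\Gamma$-gainable when it has a gaining.
Unless we say otherwise, $\Gamma=\ZZ_3=\{0,1,-1\}$.

A subgraph $X$ of $\Omega$ is itself a biased graph, and it is \emph{balanced} if all its cycles are.
We say that $\gamma$ is a gaining of $X$ if its restriction to $X$ is one.

To \emph{switch} by a function $\eta\colon V(G)\to\Gamma$ is to add $\eta(v)-\eta(u)$ to the gain of each edge directed from $u$ to $v$.
This preserves the gain of every cycle, and can be used to make all gains on a given forest zero.
We write $\gamma\sim\delta$ if $\gamma$ and $\delta$ give the same gain to every directed cycle.
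By considering a maximal forest, we see that $\gamma\sim\delta$ if and only if $\gamma$ is a switching of $\delta$.

\subsection{Minors.}

Let $g$ be a non-loop edge and let $C$ be a cycle of $G/g$.
Exactly one of $E(C)$ and $E(C)\cup\{g\}$ is the edge set of a cycle of $G$, and $C$ is balanced in the \emph{contraction} $\Omega/g$ when that cycle is balanced in $\Omega$.
A \emph{minor} is obtained by taking subgraphs and contracting non-loop edges.
(Contracting a balanced set of edges, as in~\cite{BCFM}, amounts to contracting a maximal forest of that set and deleting the rest.)

A gaining of $\Omega$, switched so that $g$ has gain zero, restricts to a gaining of $\Omega/g$.
Hence $\Gamma$-gainability is closed under minors.
An \emph{excluded minor} is a biased graph that is not gainable, although all its proper minors are.

\subsection{The excluded minors.}\label{sec:exminors}

\begin{proposition}\label{prop:three}
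None of $(4K_2,\emptyset)$, $\pm K_3$, and $-K_4$ is gainable, and none is a minor of another.
\end{proposition}

\begin{proof}
A gaining of $(4K_2,\emptyset)$ would require four distinct group elements.
Given a gaining of $\pm K_3$, switch so that the positive edges have gain zero.
Given a gaining of $-K_4$, switch so that the edges at one vertex have gain zero.
In both cases the remaining edges form a triangle; let $\alpha_1,\alpha_2,\alpha_3$ be their gains in a cyclic direction.
The unbalanced cycles give $\alpha_i\neq0$, and the balanced cycles give $\alpha_i+\alpha_j=0$ for $i\ne j$.
Then $\alpha_1=-\alpha_2=\alpha_3=-\alpha_1$, which is impossible in $\ZZ_3$.

Both $\pm K_3$ and $-K_4$ are $\ZZ_2$-gainable, so neither has a $(4K_2,\emptyset)$-minor.
Counting edges rules out the other containments.
\end{proof}

\begin{lemma}\label{lem:basic}
An excluded minor is biconnected and loopless, and each of its edges is a chord of some cycle.
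In particular, it has minimum degree at least three.
\end{lemma}

\begin{proof}
Let $\Omega$ be an excluded minor.
Every cycle lies in a block, so gainings of the blocks would combine into a gaining of $\Omega$.
Hence $\Omega$ is a single block.
It has more than one edge, since it is not gainable, and so it is loopless.
If an edge $g$ is a chord of no cycle, then every cycle of $\Omega$ becomes a cycle of $\Omega/g$, balanced exactly when the original is.
A gaining of $\Omega/g$, extended by zero on $g$, is then a gaining of $\Omega$, a contradiction.
\end{proof}

\section{Uniqueness and gluing of gainings}

\begin{definition}
A biased graph is \emph{rigid} if at most one of its blocks is unbalanced.
\end{definition}

In particular, biconnected biased graphs are rigid.

\begin{lemma}\label{lem:unique}
If $\gamma$ and $\delta$ are gainings of a rigid biased graph $\Omega$, then $\gamma\sim\delta$ or $\gamma\sim-\delta$.
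\end{lemma}

\begin{proof}
Both gainings vanish on the cycles of balanced blocks, so we may assume that $\Omega$ is biconnected and has an unbalanced cycle $D$.
After negating $\delta$ if necessary, we have $\gamma\sim\delta$ on $D$.
Let $H$ be a maximal biconnected subgraph that contains $D$ and on which $\gamma\sim\delta$.
Switch so that $\gamma=\delta$ on $E(H)$.

Suppose that $H$ is not all of $\Omega$.
By \ref{G:ear} it has an ear $Q$, say from $x$ to $y$.
By \ref{G:menger} we can join $x$ and $y$ to $D$ by disjoint paths in $H$.
Going around $D$ in the two possible ways, we obtain paths $P_1$ and $P_2$ in $H$ from $x$ to $y$ with $\gamma(P_1)\neq\gamma(P_2)$.
For $i=1,2$,
\[
\gamma(Q)=\gamma(P_i)
\iff P_i\cup Q\text{ is balanced}
\iff \delta(Q)=\gamma(P_i).
\]
Only one element of $\ZZ_3$ differs from both $\gamma(P_1)$ and $\gamma(P_2)$, so $\gamma(Q)=\delta(Q)$.
Thus $\gamma\sim\delta$ on $H\cup Q$, contrary to maximality.
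\end{proof}

\begin{corollary}\label{cor:extend}
If $X$ is a rigid subgraph of a gainable biased graph $\Omega$, then every gaining of $X$ extends to a gaining of $\Omega$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:unique}, any gaining of $\Omega$ can be made equal to the given one on $X$ by switching and possibly negating.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $X_1$ and $X_2$ be rigid subgraphs of a biased graph, with $X_1\cup X_2$ gainable.
Assume that $X_1\cap X_2$ is connected, and that it is unbalanced if $X_1$ is.
If $\gamma$ is a gaining of both $X_1$ and $X_2$, then it is a gaining of $X_1\cup X_2$.
\end{lemma}

\begin{proof}
Let $\delta$ be a gaining of $X_1\cup X_2$.
By Lemma~\ref{lem:unique} we may assume that $\gamma\sim\delta$ on $X_2$.
Then $\gamma\sim\delta$ on $X_1$ as well.
Indeed, this is trivial if $X_1$ is balanced, and otherwise an unbalanced cycle of $X_1\cap X_2$ excludes the alternative $\gamma\sim-\delta$.
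So on each $X_i$ we obtain $\gamma$ from $\delta$ by switching by some function $\eta_i$.
As $X_1\cap X_2$ is connected, $\eta_1-\eta_2$ is constant on its vertices, and we can take the constant to be zero.
Now $\eta_1$ and $\eta_2$ together switch $\delta$ to $\gamma$ on $X_1\cup X_2$.
\end{proof}

\section{The small cases}\label{sec:small}

\begin{lemma}\label{lem:small}
Let $\Omega=(G,\cB)$ be a biased graph with no minor isomorphic to $(4K_2,\emptyset)$, $\pm K_3$, or $-K_4$.
Then $\Omega$ is gainable in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is loopless and has two vertices,
\item $G=2K_3$ and every digon is unbalanced,
\item $G=K_4$ and every triangle is unbalanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call two edges equivalent if they are equal or form a balanced digon.
By the theta property this is an equivalence relation.
It has at most three classes, as there is no $(4K_2,\emptyset)$-minor.
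Direct all edges the same way and give the classes distinct gains.

(ii) Let the digons be $\{a_i,b_i\}$ for $i=1,2,3$, with all edges directed the same way around the triangle.
Encode a triangle by the word in $\{0,1\}^3$ whose $i$th letter is $1$ when the triangle uses $b_i$.
By the theta property, two balanced triangles cannot differ in exactly one position.
Every edge lies in a balanced triangle, for otherwise contracting it and deleting its parallel edge gives $(4K_2,\emptyset)$.

Suppose that two balanced triangles differ in all three positions.
Rename edges so that they are $000$ and $111$.
Each other word differs from one of these in a single position, and so is unbalanced.
We obtain a gaining by assigning $0$ to each $a_i$ and $1$ to each $b_i$.

Otherwise, any two balanced triangles differ in exactly two positions.
They therefore all lie among the four words of one parity, and at least three are needed to cover the six edges.
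As $\Omega$ is not $\pm K_3$, there are exactly three, and we can rename edges so that they are $000$, $110$, and $101$.
Assign $0$ to each $a_i$, and assign $-1,1,1$ to $b_1,b_2,b_3$.

(iii) Any two $4$-cycles share a perfect matching.
Contracting it gives $4K_2$, whose six digons come from those two $4$-cycles and the four triangles.
Hence at most one $4$-cycle is unbalanced.
As $\Omega$ is not $-K_4$, exactly one is; label its vertices $1,2,3,4$ in order.
Assign $1$ to the directed edges $12$, $23$, and $13$, and assign $0$ to the edges at vertex~$4$.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:only}
Every excluded minor for $\ZZ_3$-gainability is isomorphic to $(4K_2,\emptyset)$, $\pm K_3$, or $-K_4$.
\end{theorem}

This implies Theorem~\ref{thm:main}.
Indeed, by Proposition~\ref{prop:three}, each of the three biased graphs contains an excluded minor and contains neither of the other two, so each is itself an excluded minor.

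\begin{proof}[Proof of Theorem~\ref{thm:only}]
Suppose that $\Omega=(G,\cB)$ is an excluded minor other than these three.
Its proper minors, and in particular its proper subgraphs, are gainable.
So none of the three is a minor of $\Omega$.
By Lemmas~\ref{lem:basic} and~\ref{lem:small}(i), $G$ is loopless and biconnected, with minimum degree at least three and at least three vertices.

\begin{claim}\label{clm:side}
Let $(X,Y)$ be a separation of $G$ with boundary $S$, where $X$ is biconnected.
Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|S|=2$ and $Y$ has at least two edges, or
\item $G$ is simple and $3$-connected, $v$ is a vertex of degree three, $X=G-v$, and $Y$ consists of the edges at $v$ and their ends.
\end{enumerate}
Then $X$ is a single edge or an unbalanced cycle with vertex set $S$.
\end{claim}

\begin{proof}
We choose a connected subgraph $X_0$ of $X$ that contains $S$.
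If $X$ is balanced, let $X_0$ be a spanning tree.
Otherwise, let $X_0$ consist of an unbalanced cycle $D$ of $X$ and $|S|$ disjoint paths in $X$ from $S$ to $D$, each meeting $D$ only in its last vertex.
In case (a) these paths exist by \ref{G:menger}.
In case (b), $D$ has at least three vertices, so Menger's Theorem gives three paths in $G$ from $v$ to $D$ that share only $v$, and we delete $v$ from them.

Suppose that $X_0\neq X$.
Then $X_0\cup Y$ has a gaining $\gamma$.
Since $X_0$ is rigid and $X$ is gainable, Corollary~\ref{cor:extend} lets us extend $\gamma$ to the remaining edges of $X$ so that it is also a gaining of $X$.

Every cycle of $G$ lies in $X$, in $Y$, or in $X\cup Q$ for some ear $Q$ of $X$.
Consider such an ear.
As $Y$ has at least two edges and $G$ has no vertex of degree two, $Q$ misses an edge of $Y$.
So $X\cup Q$ is gainable.
The subgraph $X_0\cup Q$ is a cycle or a theta, possibly with trees attached, and is therefore rigid.
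It meets the rigid subgraph $X$ in $X_0$, which is connected, and is unbalanced if $X$ is.
By Lemma~\ref{lem:glue}, $\gamma$ is a gaining of $X\cup Q$.
Thus $\gamma$ is a gaining of $\Omega$, a contradiction.

Hence $X=X_0$.
Being biconnected, $X$ is a single edge or is equal to $D$.
In the second case $V(D)=S$, because $G$ has no vertex of degree two.
\end{proof}

\begin{claim}\label{clm:cycle}
Let $e$ and $f$ be distinct edges such that $\Omega\del\{e,f\}$ is biconnected.
Call a third edge $g$ \emph{spare} if $\Omega\del\{e,g\}$ and $\Omega\del\{f,g\}$ are biconnected and $\Omega\del\{e,f,g\}$ is connected and unbalanced.
Then there is a cycle that contains $e$, $f$, and all spare edges.
\end{claim}

\begin{proof}
By Corollary~\ref{cor:extend}, a gaining of $\Omega\del\{e,f\}$ extends to $\Omega\del e$ and also to $\Omega\del f$.
Together the extensions define a gain function $\gamma$ on $G$ that is a gaining of both $\Omega\del e$ and $\Omega\del f$.
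As $\Omega$ is not gainable, there is a cycle $C$ of which $\gamma$ is not a gaining, and $C$ must contain $e$ and $f$.
If $g$ is spare, then Lemma~\ref{lem:glue}, applied to $\Omega\del\{e,g\}$ and $\Omega\del\{f,g\}$, shows that $\gamma$ is a gaining of their union $\Omega\del g$.
So $C$ contains $g$.
\end{proof}

\begin{claim}\label{clm:3conn}
$G$ is simple and $3$-connected.
\end{claim}

\begin{proof}
Otherwise $G$ has a digon or a two-vertex cut.
Since all degrees are at least three, either one yields a $2$-separation with at least two edges on each side.
Consider the ring of blocks given by \ref{G:ring}.
Each block, paired with the union of the others, satisfies Claim~\ref{clm:side}(a), and so is an edge or an unbalanced digon.
Thus $G$ arises from a cycle of length $n\geq3$ by doubling some edges.
An edge that is not doubled would be a chord of no cycle, contrary to Lemma~\ref{lem:basic}.
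So $G$ is a ring of $n$ unbalanced digons, and $n\geq4$ by Lemma~\ref{lem:small}(ii).

Choose $e$ from the first digon and $f$ from the second.
Deleting one edge from each of at most three digons leaves a biconnected graph that still contains an unbalanced digon.
So Claim~\ref{clm:cycle} applies, and both edges of the third digon are spare.
But no cycle contains $e$ and both of these edges.
\end{proof}

Since $\Omega$ is not gainable, it has an unbalanced cycle.
A shortest one is chordless, by the theta property and the simplicity of $G$.
As $G$ is not a cycle, some vertex $v$ lies outside this cycle.
Then $G-v$ is biconnected and unbalanced.

Suppose that $v$ has degree at least four, and let $e$, $f$, and $g$ be three edges at $v$.
Deleting any two of them leaves a biconnected graph, and deleting all three leaves a connected unbalanced graph.
By Claim~\ref{clm:cycle}, some cycle contains three edges at $v$, which is impossible.

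So $v$ has degree three.
Claim~\ref{clm:side}(b) now says that $G-v$ is a triangle, and therefore $G=K_4$.
The same claim, applied at each vertex, shows that all four triangles are unbalanced.
By Lemma~\ref{lem:small}(iii), $\Omega$ is gainable, and this contradiction completes the proof.
\end{proof}

\end{document}
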